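\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{A Steinitz Theorem for Orthogonal Polyhedra\\ of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Eppstein and Mumford characterized the graphs of simple orthogonal polyhedra whose boundary is a sphere. We extend their characterization to locally planar maps on every orientable surface. A cubic map of genus $g\ge1$ and face-width at least $c\sqrt g\log^3(2g)$ is the boundary of a simple orthogonal polyhedron if and only if its faces are 3-colorable and no two vertices split it into three parts. Face-width of order at least $\log g$ is needed for such a statement. With no assumption on face-width, recognition is NP-complete, even when an $xyz$ drawing of the graph is given. In genus zero, our method realizes every cubic bipartite polyhedral graph as an orthostack, in deterministic linear time.
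\end{abstract}

\section{Introduction}

By Steinitz's theorem, whether a graph is the skeleton of a convex polyhedron depends only on its planarity and connectivity. Eppstein and Mumford~\cite{EM} found a theorem of the same kind for polyhedra with axis-parallel edges. It applies only to spheres, and they asked what happens when the boundary has handles.

In this paper a \emph{simple orthogonal polyhedron} is a solid bounded by an embedded connected closed surface, of any genus, whose faces are simple polygons and whose vertices each have exactly three edges, one parallel to each axis. It is an \emph{$xyz$ polyhedron} if no axis-parallel line contains three vertices. A \emph{cubic map} is a 3-regular graph embedded in a closed orientable surface so that all faces are disks. A polyhedron \emph{realizes} the map formed by its vertices, edges and faces. The \emph{face-width} of a cubic map is the length of a shortest noncontractible cycle in its dual. We prove the following.

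\begin{itemize}
\item The characterizations in~\cite{EM} of simple orthogonal polyhedra and of $xyz$ polyhedra hold in every genus $g\ge1$ for maps of face-width at least $c\sqrt g\log^3(2g)$, once bipartiteness is replaced by 3-colorability of the faces. They fail for some maps of face-width $\Omega(\log g)$.
\item Recognizing the graphs of simple orthogonal polyhedra of unrestricted genus is NP-complete. So is deciding whether a given $xyz$ drawing can be untangled into a polyhedron. This answers both questions about higher genus in~\cite{EM}.
\item Every 3-connected cubic bipartite planar graph is the graph of an orthostack. This answers another question from~\cite{EM} in the 3-connected case.
\end{itemize}

The main text states the theorems and explains the ideas. Complete proofs are in the appendices.

\section{Related work}

The closest result is that of Eppstein and Mumford~\cite{EM}. In genus zero, the graphs of $xyz$ polyhedra are the 3-connected cubic bipartite planar graphs. For simple orthogonal polyhedra, 3-connectivity is weakened to the requirement that no two vertices split the graph into three parts. We reuse their treatment of two-edge cuts. Their main tool, the corner polyhedra, was derived anew by Felsner, Knauer and Ueckerdt~\cite{FKU} and studied enumeratively in~\cite{DPS,FNS}. Our proofs do not use it.

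The results that we know for higher genus allow self-intersections. Eppstein~\cite{Epp} showed that a face-3-colored cubic map in which two faces share at most one edge has an \emph{$xyz$ drawing}: give the faces distinct numbers, and use the numbers of the three faces at a vertex as its coordinates. He also proved that recognizing the graphs with such a drawing is NP-complete. There the difficulty is to find the map, whereas our hardness result holds when the map is given. Snoep, Speckmann and Verbeek~\cite{SSV} characterize axis-aligned quadrilateral meshes of any genus, which may also intersect themselves.

Large face-width is a standard substitute for planarity~\cite{RS,Tho}. We exploit it through a pants decomposition. Short pants decompositions are studied in~\cite{CHM,GPY,Par}; Parlier~\cite{Par}, like us, first breaks the surface into planar pieces. We also use bipolar orientations~\cite{RT,TT}, random-shift clustering~\cite{MPVX,MPX}, the bound of Delecroix, Fontaine and de Mesmay on irreducible triangulations~\cite{DFM}, and Colin de Verdi\`ere's extension of Tutte's spring theorem~\cite{CdV}.

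\section{Polyhedra of higher genus}

The faces of an orthogonal polyhedron are properly 3-colored by their normal directions. For cubic maps on the sphere, such a coloring exists exactly when the graph is bipartite. On other surfaces it is a stronger requirement.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following holds for every cubic map $\G$ of genus $g\ge1$ and face-width at least $c\sqrt g\log^3(2g)$.
\begin{enumerate}
\item[(a)] $\G$ is realized by a simple orthogonal polyhedron if and only if its faces are 3-colorable and deleting any two vertices leaves at most two components. Each edge joining the two vertices counts as a component.
\item[(b)] $\G$ is realized by an $xyz$ polyhedron if and only if its faces are 3-colorable and it is 3-connected.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
For infinitely many $g$ there is a 3-connected, face-3-colorable cubic map of genus $g$ and face-width $\Omega(\log g)$ that no simple orthogonal polyhedron realizes.
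\end{theorem}

We build a polyhedron by moving a horizontal plane and adding one horizontal face at a time. As long as the cross-section is a staircase, any face can be added, provided that we may choose whether it faces up or down (Appendix~I). Several such sweeps, side by side, realize an annulus or a pair of pants as a thin arch standing on a horizontal plane. The construction dictates the coordinates of the feet across the arch, but leaves us free to prescribe their coordinates along it (Appendix~II).

We then cut the surface into annuli and pants. Some become arches above the plane, running in the $x$-direction. The others become arches below it, running in the $y$-direction. Each family accepts the coordinates dictated by the other, so the feet match (Appendix~III). The cuts exist whenever the map can be drawn with small faces on a standard surface of constant curvature, and large face-width gives such a drawing (Appendix~IV). Appendix~V completes the proofs of both theorems.

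\section{Recognition}

Unless $\mathrm{P}=\mathrm{NP}$, no efficiently testable condition extends Theorem~\ref{thm:main} to all maps.

\begin{theorem}\label{thm:hard}
It is NP-complete to decide whether a cubic graph is the graph of a simple orthogonal polyhedron. It is also NP-complete to decide, given an $xyz$ drawing, whether its map is realized by such a polyhedron. Both statements hold for $xyz$ polyhedra as well.
\end{theorem}

Among three parallel faces, one lies between the other two. The reduction, in Appendix~VI, uses this to select a literal from each clause. Two incompatible selections force two sides of a horizontal face to cross.

\section{Orthostacks}

An \emph{orthostack}~\cite{Bie} is a pile of prisms over simple orthogonal polygons, with one prism at each height. A single sweep produces one. This gives the following strengthening of the characterization of spherical $xyz$ polyhedra, for which the algorithm in~\cite{EM} takes linear expected time. The proof is in Appendix~I.

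\begin{theorem}\label{thm:stack}
Every 3-connected cubic bipartite planar graph is the graph of an $xyz$ polyhedron that is an orthostack. Such a polyhedron can be constructed in deterministic linear time.
\end{theorem}

\section{Conclusions}

The spherical characterization survives on every orientable surface for locally planar maps, while the unrestricted problem is NP-complete. Two questions are not settled here.

\begin{itemize}
\item What is the least face-width for which Theorem~\ref{thm:main} holds? Our bounds, $\Omega(\log g)$ and $O(\sqrt g\log^3g)$, do not match.
\item Can realizability be tested in polynomial time on a fixed surface, with no assumption on face-width? Our reduction uses unbounded genus.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bie} T.~Biedl, E.~Demaine, M.~Demaine, A.~Lubiw, M.~Overmars, J.~O'Rourke, S.~Robbins, and S.~Whitesides. Unfolding some classes of orthogonal polyhedra. \emph{Proc. CCCG}, 1998.

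\bibitem{BS} P.~Buser and P.~Sarnak. On the period matrix of a Riemann surface of large genus. \emph{Invent. Math.} 117, 1994.

\bibitem{CHM} \'E.~Colin de Verdi\`ere, A.~Hubard, and A.~de Mesmay. Discrete systolic inequalities and decompositions of triangulated surfaces. arXiv:1408.4036.

\bibitem{CdV} Y.~Colin de Verdi\`ere. Comment rendre g\'eod\'esique une triangulation d'une surface? \emph{Enseign. Math.} 37:201--212, 1991.

\bibitem{DFM} V.~Delecroix, O.~Fontaine, and A.~de Mesmay. On the size of $k$-irreducible triangulations. arXiv:2603.20030.

\bibitem{DPS} C.~Dervieux, D.~Poulalhon, and G.~Schaeffer. The number of corner polyhedra graphs. \emph{Proc. FPSAC}, pp.~371--382, 2016.

\bibitem{Epp} D.~Eppstein. The topology of bendless three-dimensional orthogonal graph drawing. \emph{Proc. Graph Drawing}, 2008. arXiv:0709.4087.

\bibitem{EM} D.~Eppstein and E.~Mumford. Steinitz theorems for orthogonal polyhedra. arXiv:0912.0537. Journal version: \emph{J. Comput. Geom.} 5(1):179--244, 2014.

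\bibitem{FKU} S.~Felsner, K.~Knauer, and T.~Ueckerdt. Plattenbauten: touching rectangles in space. arXiv:2007.07806.

\bibitem{FNS} \'E.~Fusy, E.~Narmanli, and G.~Schaeffer. Enumeration of corner polyhedra and 3-connected Schnyder labelings. arXiv:2202.09172.

\bibitem{GPY} L.~Guth, H.~Parlier, and R.~Young. Pants decompositions of random surfaces. \emph{Geom. Funct. Anal.} 21, 2011.

\bibitem{MPVX} G.~L. Miller, R.~Peng, A.~Vladu, and S.~C. Xu. Improved parallel algorithms for spanners and hopsets. \emph{Proc. SPAA}, 2015.

\bibitem{MPX} G.~L. Miller, R.~Peng, and S.~C. Xu. Parallel graph decompositions using random shifts. \emph{Proc. SPAA}, 2013.

\bibitem{Par} H.~Parlier. The full length of short pants. arXiv:2611.12473.

\bibitem{PT} S.-H. Poon and S.~Thite. Pants decomposition of the punctured plane. \emph{Proc. EuroCG}, 2006.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors VII: disjoint paths on a surface. \emph{J. Combin. Theory Ser. B} 45, 1988.

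\bibitem{RT} P.~Rosenstiehl and R.~E. Tarjan. Rectilinear planar layouts and bipolar orientations of planar graphs. \emph{Discrete Comput. Geom.} 1, 1986.

\bibitem{SSV} M.~Snoep, B.~Speckmann, and K.~Verbeek. Polycubes via dual loops. arXiv:2410.16865.

\bibitem{TT} R.~Tamassia and I.~G. Tollis. A unified approach to visibility representations of planar graphs. \emph{Discrete Comput. Geom.} 1, 1986.

\bibitem{Tho} C.~Thomassen. Five-coloring maps on surfaces. \emph{J. Combin. Theory Ser. B} 59, 1993.

\end{thebibliography}

\section*{Appendix I: Sweeping a plane graph}

Let $\Delta$ be the triangulation dual to a face-3-colored cubic map, with color classes $X,Y,Z$. Until Appendix~V we assume that $\Delta$ is simplicial. Any realization can then be made into an $xyz$ polyhedron by moving the face planes slightly, so that no two coincide. Indeed, the vertices on an axis-parallel line then belong to the same two faces, and these share only one edge.

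We call the vertices in $X\cup Y$ \emph{walls} and those in $Z$ \emph{floors}. The walls induce a bipartite graph $H$. Each face of $H$ is bounded by a cycle and contains one floor, with which we identify it. We must choose a coordinate $x(u)$ for each $u\in X$, a coordinate $y(v)$ for each $v\in Y$, and a height for each floor. An edge $uv$ of $H$ will become a vertical edge over the point $(x(u),y(v))$. Joining the points of consecutive edges turns a path or cycle of $H$ into an orthogonal \emph{curve}, with one side for each vertex that is not an end.

A path is \emph{descending} if $x$ strictly increases and $y$ strictly decreases along it. It is \emph{ascending} if both strictly increase. By reflection, all that follows applies also to ascending paths and to reversed paths.

Let $P$ be a descending path and $A$ a subpath from $a$ to $b\ne a$. We wish to replace $A$ by a different path $B$ from $a$ to $b$ whose interior vertices are new. For $Q\in\{A,B\}$, obtain $Q^+$ from $Q$ by deleting $a$ if $a\in X$ and deleting $b$ if $b\in Y$. Obtain $Q^-$ by deleting $a$ if $a\in Y$ and $b$ if $b\in X$. Unless empty, $Q^+$ runs from $Y$ to $X$ and $Q^-$ runs from $X$ to $Y$. The vertices of the cycle $A\cup B$ are partitioned into $B^+$ and $A^-$, and also into $A^+$ and $B^-$. There are two ways to give the new vertices coordinates, in both of which $x$ increases and $y$ decreases along $B$.
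\begin{itemize}
\item If $B^+$ and $A^-$ are nonempty, the \emph{outer placement} uses values just above the largest $x$ and just above the largest $y$ on $A^-$.
\item If $A^+$ and $B^-$ are nonempty, the \emph{inner placement} uses values just below the smallest $x$ and just below the smallest $y$ on $A^+$.
\end{itemize}

\begin{lemma}\label{lem:floor}
At least one of the placements is defined. Each makes the new path descending and makes the curve of $A\cup B$ a simple polygon. The polygon stays simple if the new $y$-coordinates are permuted.
\end{lemma}

\begin{proof}
If $B^+$ is empty, then $B$ is a single edge from $X$ to $Y$, so $B^-=B$ and $A^+$ is the nonempty interior of $A$. The case of empty $A^-$ is symmetric. In either placement, the new values lie strictly between those that precede them and those that follow them on the new path, so this path is descending.

In either placement, every coordinate on the plus part of the cycle exceeds every coordinate of the same kind on the minus part. Traverse the plus part forwards and the minus part backwards. The horizontal sides of the plus part all run to the right, those of the minus part all run to the left, and a horizontal line separates the two sets. Hence the polygon is simple. This argument does not use the order of the new $y$-coordinates.
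\end{proof}

A \emph{strip} is a plane graph, properly colored by $X$ and $Y$, whose bounded faces are bounded by cycles and whose outer boundary consists of two paths from a vertex $p$ to a vertex $q$. These are its \emph{first} and \emph{last} paths, and they may overlap. We call $p$ and $q$ its \emph{borders}. They stand for vertical planes on which the surface will end.

A \emph{sweep} moves the first path to the last, across one face at a time. It assigns coordinates that make all the intermediate paths descending, and strictly monotone heights to the faces in the order crossed. Its \emph{surface} consists of the polygon of each face, at its height, and of the curve of each path, extruded vertically between consecutive heights. The first and last curves are extruded a little further.

This surface is embedded, since at the height of a face its section consists of two $x$-monotone curves and the simple polygon between them. Successive sides of a wall overlap, because they have a common endpoint and the same direction. So each wall other than a border becomes one polygon, with the incidences prescribed by the strip. The surface lies on one side of each border plane, and meets it only in the edges that correspond to edges and faces at that border. Applying an increasing homeomorphism to one axis takes a sweep to a sweep; we call this \emph{rescaling}.

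\begin{lemma}\label{lem:sweep}
Any descending coordinates on the first path of a strip extend to a sweep.
\end{lemma}

\begin{proof}
Adding an edge $pq$ in the outer face makes the strip 2-connected. So the strip has a bipolar orientation from $p$ to $q$. In a topological order of the dual orientation, each face in turn meets the current path in one of its two directed sides, and replaces it by the other~\cite{RT,TT}. Apply Lemma~\ref{lem:floor} at each step.
\end{proof}

\begin{lemma}\label{lem:ridge}
Let a strip have descending first path $P$. Let $v_0,\dots,v_m$ be the neighbors of $q$ in order, starting on $P$, and let $G_j$ be the face between $qv_{j-1}$ and $qv_j$. Suppose that no $v_j$ with $j\ge1$ lies on $P$ or on a face $G_i$ with $i<j$. Then one can sweep across $G_1,\dots,G_m$, and the faces that they enclose together with $P$, so that $v_1,\dots,v_m$ receive any prescribed coordinates that continue the monotone sequence on $P$. The heights of $G_1,\dots,G_m$ can be any monotone sequence.
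\end{lemma}

\begin{proof}
Suppose that the current path ends with $v_{j-1}q$, and let $a$ be its first vertex on $G_j$. The path uses only vertices of $P,G_1,\dots,G_{j-1}$, so $a\ne v_j$. By planarity, the arc $B$ of $G_j$ from $a$ through $v_j$ to $q$ has no interior vertex on the path. Use Lemma~\ref{lem:sweep} to move the part of the path after $a$ onto the other arc $A$ of $G_j$.

Now cross $G_j$. If $v_j\in X$, then $v_j\in B^+$ and $v_{j-1}\in A^-$, and the outer placement gives $x(v_j)>x(v_{j-1})$. If $v_j\in Y$, the inner placement similarly gives $y(v_j)<y(v_{j-1})$. At the end, rescale the part of the axis beyond $v_0$, and rescale the heights.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:stack}.}
The dual $\Delta$ is a 3-colorable simplicial triangulation of the sphere. Choose an edge $pq$ of $H$ with $p\in X$. Deleting it leaves a strip, whose outer face is formed by the two floors at $pq$. Sweep this strip. Close each horizontal section with two segments on the lines $x=x(p)$ and $y=y(q)$, and use the two omitted floors as bottom and top. Every section is now a staircase polygon, so the result is an orthostack realizing the graph.

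The embedding, coloring, bipolar orientation and order of faces can be found in linear time. Keep the walls of each color in a linked list, sorted by coordinate. A placement inserts a block next to a known element of each list, in time proportional to the size of the face. The final ranks serve as coordinates.\qed

\medskip
For later use, note that this orthostack lies in the wedge $x\ge x(p)$, $y\ge y(q)$, and meets the boundary of the wedge exactly in the faces $p$ and $q$. By renaming colors, these can be any two adjacent faces.

\section*{Appendix II: Annuli and pairs of pants}

We join sweeps along paths of $\Delta$ that use two colors. Cutting along an $XZ$-path or a $YZ$-path splits each of its walls and floors into two halves. On each side of the cut we add a border, of color $Y$ or $X$ respectively, adjacent to all walls of the path. The half floors become faces at the border, as in Lemma~\ref{lem:ridge}. Suppose that the two sweeps lie on opposite sides of a common border plane, and agree on the coordinates and heights along the path. Then their surfaces fit together, and the halves are reunited.

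Let $\Pi\subset\Delta$ be a sphere with $k\in\{2,3\}$ holes, bounded by disjoint $XY$-cycles $C_1,\dots,C_k$. Indices are taken modulo $k$. A \emph{frame} for $\Pi$ consists of the following, for each $i$:
\begin{itemize}
\item vertices $\ell_i,t_i,r_i,b_i$ (left, top, right, bottom), in this cyclic order on $C_i$, of colors $X,Y,X,Y$;
\item an $XZ$-path from $r_{i-1}$ to $\ell_i$, called \emph{seam} $i$;
\item a $YZ$-path from $t_i$ to $b_i$, called \emph{belt} $i$, which crosses seam $i$ at a floor $F_i$.
\end{itemize}
Seams and belts have no other common vertices, and meet the boundary only at their ends. The seams cut $\Pi$ into two disks, the \emph{front}, containing all $t_i$, and the \emph{back}, containing all $b_i$. The floor $F_i$ divides its seam and its belt into two halves each. We require each half to be an induced path. We also require that any two of the $4k$ halves and $k$ cycles that are disjoint have distance at least five in $\Delta$.

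\begin{lemma}\label{lem:arch}
Let $\Pi$ have a frame. The $Y$-walls of its boundary can be given coordinates, increasing along both arcs of each $C_i$ from $b_i$ to $t_i$, with the following property. Give the $X$-walls of the boundary any coordinates that increase along both arcs from $\ell_i$ to $r_i$ and satisfy $x(r_{i-1})<x(\ell_i)$ for $2\le i\le k$. Then the part of the cubic map in $\Pi$ has an embedded realization in the region $z\ge0$, $|y|<1/3$, which meets $z=0$ exactly in the curves of the $C_i$.
\end{lemma}

\begin{proof}
Give the walls of each seam $i\ge2$ coordinates increasing from $r_{i-1}$ to $\ell_i$. On seam 1, let them increase from $r_k$ towards $F_1$ and decrease from $\ell_1$ towards $F_1$. Give the floors of each half-seam heights that increase towards $F_i$. These heights lie in $(0,1)$, except that $F_1$ has height $2$. We realize the front in $y\ge0$ with these data, using $y=0$ as the border plane of all seams. The back is realized in the same way in $y\le0$, and the two then fit together. Let $w_i$ be the front neighbor of $F_i$ on its belt.

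\smallskip\noindent\emph{The lower part, $0\le z\le1$.}
Choose border planes $x=\alpha_i$ between the two neighbors of $t_i$ on $C_i$. For $i\ge2$, choose border planes $x=\beta_i$ between the two neighbors of $F_i$ on its seam.

Give the arc of $C_i$ from $t_i$ to $r_i$ provisional $y$-coordinates, positive and decreasing. With the borders $x=\alpha_i$ and $y=0$ at its ends, it is a descending path. Sweep it upwards along the half-seam from $r_i$, by Lemma~\ref{lem:ridge}, stopping before $F_{i+1}$. If $i<k$, append the border $x=\beta_{i+1}$ to the path, and cross the adjacent quarter of $F_{i+1}$. This quarter is a face incident to both $y=0$ and $x=\beta_{i+1}$. As in Lemma~\ref{lem:ridge}, we first sweep the faces that it encloses with the path. We then use the outer placement, which is defined because both arcs end in $X$ and the old one has at least two edges. This placement keeps $y$ positive. The path now ends with $w_{i+1}$ and the new border.

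Treat the arcs from $t_i$ to $\ell_i$ in mirror image, crossing a quarter of $F_i$ if $i\ge2$. We obtain $2k$ sweeps with interior-disjoint $x$-ranges. Call their last paths the \emph{middle paths}. By planarity and the distance condition, two middle paths share walls only if they are cyclically consecutive, and then they share only walls of a belt.

\smallskip\noindent\emph{The upper part, $1\le z\le2$.}
This part is built downwards, with provisional $x$-coordinates and with $y$-coordinates chosen afresh. Read the front arc of $F_1$ from the side of $\ell_1$ to the side of $r_k$. Give it increasing $x$-coordinates, and positive $y$-coordinates that increase up to $w_1$ and then decrease. The front half of $F_1$ is the region between this curve and $y=0$.

We move this path to the middle paths. At all times $x$ increases along it, and it is divided into pieces, alternately ascending and descending, that are swept separately. Consecutive pieces share a wall, a \emph{peak} or a \emph{valley}, and are separated by a border plane through the interior of its side. A peak or valley can be \emph{moved} along an induced $YZ$-path that meets the current path only at its start. To do so, apply Lemma~\ref{lem:ridge} to both pieces with the same heights and the same positive $y$-coordinates, increasing for a peak and decreasing for a valley. First move the peak $w_1$ along belt 1 to $t_1$.

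Suppose that some belt has not yet been treated. We maintain that no wall of such a belt is on the current path. The belt lies below a descending piece. The middle paths below that piece contain a path with the same ends as the piece, and this path passes through a wall of the belt. Sweep the piece towards it by Lemma~\ref{lem:sweep}, and stop after the first floor $G$ that contains a wall of an untreated belt. By the distance condition there is only one such belt, say belt $i$. Let $u$ and $v$ be its first and last walls on $G$, in the order from $F_i$ to $t_i$. Both have just entered the path.
\begin{itemize}
\item If $u=v$, pass two border planes through the side of this wall. This creates a valley and a peak, with an ascending piece of one wall between them.
\item If $u\ne v$, reroute the belt from $u$ through $G$ to $v$. By planarity, $u$ precedes $v$ on the path. Permute the $y$-coordinates of the new walls so that they decrease up to $u$, increase from $u$ to $v$, and decrease afterwards. Lemma~\ref{lem:floor} permits this. Now $u$ is a valley and $v$ is a peak.
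\end{itemize}
In both cases, move the valley along the belt to $w_i$, and then the peak to $t_i$. This is possible because the original half-belt was induced. By the distance condition, no wall of another belt enters the path.

Once all belts are treated, the pieces correspond to the middle paths and have the same ends. Lemma~\ref{lem:sweep} completes the upper part.

\smallskip\noindent\emph{Joining the parts.}
In both parts, $x$ increases along the sequence of middle paths and the borders between them. So one rescaling of $x$ in the upper part makes these coordinates agree with the lower part. In both parts, $y$ is monotone in the same direction along each middle path. So we may rescale $y$ in each of the $2k$ lower sweeps, fixing $0$, to agree with the upper part. In particular, adjacent lower sweeps then agree on $t_i$ and $w_i$. All sweeps occupy boxes with disjoint interiors and match where they touch, so their union is embedded.

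The steps taken depend only on $\Pi$ and its frame, and no choice of a $y$-coordinate refers to an $x$-coordinate. Thus the same $y$-coordinates serve for all prescribed $x$-coordinates. Finally, scale them into $(-1/3,1/3)$.
\end{proof}

\section*{Appendix III: From fine drawings to polyhedra}

Fix the hyperbolic pair of pants whose boundaries are geodesics of length one, with a base point on each. A \emph{model surface} of genus $g\ge2$ is an orientable surface glued from $2g-2$ copies of it, with base points matched. The glued curves are its \emph{cuffs}. For $g=1$, the model is the unit square torus, with one horizontal cuff.

\begin{lemma}\label{lem:fine}
There is an $\varepsilon>0$, independent of $g$, with the following property. If a 3-colored simplicial triangulation $\Delta$ can be drawn on a model surface with all triangles of diameter at most $\varepsilon$, then its dual is realized by an $xyz$ polyhedron.
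\end{lemma}

\begin{proof}
Replace each cuff by four parallel curves, which bound three annuli. Call the two outer annuli \emph{columns}. Call the middle annulus, and all remaining pieces of the surface, \emph{rows}. Each curve separates a row from a column, and a row and a column share at most one curve. Number the rows and the columns.

Mark four points $\ell,t,r,b$ on each curve, in this order when its row is on the left. In each row, order the boundary curves by the numbers of their columns, and draw smooth arcs in the pattern of a frame. In each column, order them by the numbers of their rows, and do the same with $X$ and $Y$ exchanged and with $b,r,t,\ell$ in the roles of $\ell,t,r,b$. Finitely many local pictures suffice. So we can fix $\delta$ much smaller than all their features, and then $\varepsilon$ much smaller than $\delta$.

We next replace the curves by paths and cycles of $\Delta$ with the required colors. Every triangle has one edge with a given pair of colors, and these edges touch for adjacent triangles. Thus any curve is followed within distance $O(\varepsilon)$ by a walk in the two colors, whose small loops we erase. We treat boundary cycles first, then seams, then belts. It remains to make each meeting of two curves a single vertex.

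Up to renaming colors, we have an $XY$-path $Q$ already chosen, and need $YZ$-paths leaving one of its $Y$-vertices on both sides. Within distance $2\delta$ of the meeting point, whenever an $X$-vertex is adjacent to two $Y$-vertices of $Q$ that have another $Y$-vertex between them, take the shortcut. This process only deletes $Y$-vertices from $Q$, so it ends, and $Q$ stays close to its curve.

Let $v$ be a $Y$-vertex of $Q$ nearest to the meeting point, and consider a triangulated half-disk of radius about $\delta$ around $v$ on one side of $Q$. We claim that it contains a $YZ$-path from $v$ that avoids $Q-v$ and reaches distance $\delta/2$ from $Q$. Otherwise, by planar duality, $v$ is cut off by a path all of whose vertices are in $X$ or in $Q-v$. No two $X$-vertices are adjacent. So this path gets past $v$ by a single edge, or through a single $X$-vertex, joining the two parts of $Q-v$. Either case gives a shortcut of the kind that we removed. This proves the claim.

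Connect the path of the claim to the rest of its curve, keeping away from $Q$, and erase loops. At the end, shortcut all chords of the half-seams and half-belts. Everything stays within $O(\delta)$ of the smooth curves, so the topology of the picture is unchanged and the distance condition holds. Every row and column now has a frame.

Apply Lemma~\ref{lem:arch} to row $i$, translated to the region $z\ge0$, $|y-i|<1/3$. This fixes the $y$-coordinates on all boundary cycles. Apply it to column $j$, with $x$ and $y$ exchanged, in the region $z\le0$, $|x-j|<1/3$. This fixes their $x$-coordinates. The $x$-coordinates on the cycle between row $i$ and column $j$ lie within $1/3$ of $j$, and increase along both arcs from $\ell$ to $r$. So they satisfy the requirement of the lemma for every row. Symmetrically, the $y$-coordinates satisfy it for every column.

The rows lie in disjoint regions above $z=0$, and the columns in disjoint regions below it. The two families meet this plane in the same curves, along which their walls continue vertically. Their union is an embedded closed surface realizing the map.
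\end{proof}

\section*{Appendix IV: From face-width to fine drawings}

\begin{lemma}\label{lem:pants}
Let $\Gamma$ be a one-vertex graph embedded, with disk faces, in a closed orientable surface of genus $g\ge1$. There is a homeomorphism to a model surface under which each loop of $\Gamma$ is homotopic, with its base point fixed, to a loop of length $O(\sqrt g\log(2g))$.
\end{lemma}

\begin{proof}
We first find cuffs that cross each loop $O(\sqrt g\log(2g))$ times in total. The dual of $\Gamma$ has one face, so it consists of a spanning tree and $2g$ further edges. Start with a thin neighborhood $S$ of the tree. Add the other edges as bands, in rounds, thickening $S$ slightly in each round. Each loop crosses $\partial S$ at most twice, and meets the surface $W$ added in a round in at most two arcs. There are two kinds of round.

If $\partial S$ is disconnected, add bands that join its components in the pattern of a tree. They exist because the final boundary is connected. Then $W$ is planar, and the new boundary is connected.

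If $\partial S$ is connected, the $k$ missing bands are chords of this circle. Number their ends consecutively, pad to a power of two, and bisect recursively. Assign each chord to the smallest interval that contains both its ends. Since $\sum_j2^{-j/2}<4$, some depth $j$ receives at least $2^{-j/2}k/4$ chords. An interval at this depth receives $k_i\le2k/2^j$ chords, all spanning its midpoint. By the Erd\H{o}s--Szekeres theorem, at least $\sqrt{k_i}$ of them are pairwise nested or pairwise crossing. Add these families, for all intervals at depth $j$. The number of bands added is at least
\[
\sum_i\sqrt{k_i}\ \ge\ \frac{\sum_i k_i}{\sqrt{2k/2^j}}\ \ge\ \frac{\sqrt k}{6}.
\]
Different families do not interlace, so their contributions to the genus of $W$ add. A nested family contributes nothing, and a crossing family of $q$ bands contributes $\lfloor q/2\rfloor$. Group the bands of each crossing family into consecutive pairs. For each pair, draw the closed curve that runs through its two bands and along the two intervals of $\partial S$ between their neighboring ends. These curves are disjoint and jointly nonseparating, so cutting along them makes $W$ planar. Together they cross each loop at most twice.

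There are $O(\sqrt g)$ rounds. Each gives a planar surface with $O(g)$ holes, which every loop meets in $O(1)$ arcs. We subdivide it by recursive bisection, in the manner of~\cite{PT}. Regard the holes as vertices and the arcs as edges, and add edges to make this graph connected. Following the contour of a spanning tree gives a simple path through all holes that crosses each arc at most twice. Bisect the sequence of holes recursively, and surround each resulting subpath by a closed curve. Each of the $O(\log(2g))$ levels crosses each arc at most six times. All remaining pieces are spheres with at most three holes. So a subfamily of our curves is a pants decomposition, or for $g=1$ a single essential curve. These are the cuffs.

Remove thin collars around the cuffs. In each remaining piece, the arcs of $\Gamma$ are disjoint except at the vertex. Up to homeomorphism, and ignoring trivial arcs and parallel copies, they form one of finitely many configurations. So we can map the piece to its counterpart in the model so that every arc is homotopic, with ends fixed, to an arc of bounded length. Extend the map over each collar, using Dehn twists to make one crossing arc wind around less than once. The other crossing arcs are disjoint from it, so they too have bounded winding. Each loop consists of $O(\sqrt g\log(2g))$ arcs of these kinds.
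\end{proof}

The \emph{edge-width} of a triangulation is the length of its shortest noncontractible cycle.

\begin{lemma}\label{lem:tree}
Let a triangulation have $n$ vertices and edge-width at least $w$, and suppose that $r=\lfloor w/(20\ln n)\rfloor\ge1$. It has a spanning tree $T$ such that every path of length at most $r$ is homotopic, with ends fixed, to a walk using $O(\log n)$ edges outside $T$.
\end{lemma}

\begin{proof}
We use the clustering of~\cite{MPVX,MPX}. Each vertex $u$ draws an independent exponential variable $\xi_u$ of mean $r$. A vertex $v$ joins the cluster of the $u$ that maximizes $\xi_u-d(u,v)$. Each cluster contains the shortest paths from its vertices to its center. With probability at least $1-n^{-2}$, all $\xi_u$, and hence all cluster radii, are at most $3r\ln n$.

If the cluster of $u$ meets the ball of radius $r$ about $v$, then $\xi_u-d(u,v)$ is within $2r$ of the maximum. Condition on the $(q+1)$st largest of these values. By memorylessness, the probability that the $q$ larger ones all exceed it by at most $2r$ is at most $(1-e^{-2})^q$. So there is an outcome in which the radii are as above and every ball of radius $r$ meets $O(\log n)$ clusters.

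Extend shortest-path trees of the clusters to a spanning tree $T$. Given a path of length at most $r$, go within $T$ from its start to its last vertex in the same cluster, take its next edge, and repeat. Each replacement closes a walk of length at most $r+6r\ln n<w$, which is contractible. The resulting walk leaves each cluster at most once.
\end{proof}

We need two published results.
\begin{itemize}
\item If a triangulation of the orientable surface of genus $g\ge1$ has edge-width $w\ge4$, and every edge lies on a noncontractible cycle of length $w$, then it has $O(w^2g)$ edges~\cite[Theorem~1.1]{DFM}.
\item Let a closed orientable surface of nonpositive curvature carry a simplicial triangulation with positive edge weights $c_e$. Consider the maps of its graph into the surface that have geodesic edges and are homotopic to the inclusion. Any of them that minimizes $\sum_e c_e|e|^2$, where $|e|$ is the length of $e$, is the graph of a geodesic triangulation isotopic to the given one~\cite{CdV}.
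\end{itemize}

\begin{lemma}\label{lem:mesh}
For every $\varepsilon>0$ there is a constant $c$ such that each simplicial triangulation $\Delta$ of genus $g\ge1$ and edge-width at least $c\sqrt g\log^3(2g)$ can be drawn on a model surface with all triangles of diameter at most $\varepsilon$.
\end{lemma}

\begin{proof}
Let $w=\lceil c\sqrt g\log^3(2g)\rceil$, with $c$ large. If some 3-cycle is not a face, delete its interior. Otherwise, if some edge lies on no noncontractible cycle of length $w$, contract it. Both operations keep the edge-width at least $w$. They end with a triangulation $\Delta_0$ that has $n=O(w^2g)$ vertices. They also give a map $\Delta\to\Delta_0$, homotopic to the identity, that takes each edge to an edge or a vertex.

Take $r$ and $T$ from Lemma~\ref{lem:tree} for $\Delta_0$. Contract $T$ and apply Lemma~\ref{lem:pants}. Passing to universal covers gives a map $f_0$ from the vertices of the cover of $\Delta_0$ to the hyperbolic or Euclidean plane. It is equivariant under deck transformations. Vertices at distance at most $r$ have images at distance at most
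\[
K=O(\sqrt g\log(2g)\log n).
\]

We now average $f_0$ to make all edges short. Put $\phi(t)=\ln\cosh t$ in the hyperbolic case, and $\phi(t)=t^2$ in the Euclidean case. Suppose that finite sets $A\subset B$ have smallest enclosing disks with radii $\rho_A,\rho_B$ and with centers at distance $d$. Then
\[
\phi(d)\le\phi(\rho_B)-\phi(\rho_A).
\]
Indeed, seen from the center for $A$, some point of $A$ at distance $\rho_A$ makes an angle of at least $\pi/2$ with the other center, and the law of cosines applies.

Let $o_j(v)$ and $\rho_j(v)$ be the center and radius of the smallest disk containing the image of the ball $B(v,j)$. Let $u$ and $v$ be adjacent, and let $d_j$ be the distance from $o_j(u)$ to $o_j(v)$. Both $B(u,j)$ and $B(v,j)$ contain $B(u,j-1)$ and lie in $B(u,j+1)$. Comparing both centers with $o_{j-1}(u)$ gives
\[
\phi(d_j/2)\le\phi(\rho_{j+1}(u))-\phi(\rho_{j-1}(u)).
\]
Sum over $1\le j<r$. By convexity, the average $\bar d$ of the $d_j$ satisfies
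\[
\phi(\bar d/2)\le\frac{2\phi(K)}{r-1}.
\]
For $g\ge2$, the right side is $O(\log^2n/(c\log^2(2g)))$, where $\log n=O(\log(2g)+\log c)$. For $g=1$, it is $O((\log^3c)/c)$. So one large constant $c$ gives $\bar d\le\varepsilon/2$ for all $g$.

Put $m_1(v)=o_1(v)$, and let $m_j(v)$ lie a fraction $1/j$ of the way from $m_{j-1}(v)$ to $o_j(v)$. The distance between points moving along two geodesics is convex. By induction, $m_{r-1}(u)$ and $m_{r-1}(v)$ are therefore at distance at most $\bar d$. Composing with $\Delta\to\Delta_0$, we get a map of the graph of $\Delta$ into the model surface with all edges of length at most $\varepsilon/2$. It is homotopic to an embedding, but may have crossings.

In its homotopy class, minimize $\sum_e\exp(\lambda|e|^2)$. A minimum exists by compactness. If $\lambda$ is so large that $\exp(3\lambda\varepsilon^2/4)$ exceeds the number of edges, then the minimizer has all $|e|\le\varepsilon$. Fix the positive weights $c_e=\exp(\lambda|e|^2)$ at their values for this minimizer. It is a critical point of $\sum_ec_e|e|^2$, which is a convex function of the lifted vertex positions, so it minimizes that energy too. By~\cite{CdV}, it is a geodesic triangulation. Its triangles have diameter at most $\varepsilon$.
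\end{proof}

\section*{Appendix V: Characterization in higher genus}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Necessity is proved as in~\cite{EM}. The normals color the faces. In particular there is no bridge, so the graph is 2-connected. The edges of a two-edge cut lie on the same two faces, and hence on one line. This cannot happen in an $xyz$ polyhedron, whose graph is therefore 3-connected. If deleting $u$ and $v$ left three components, each would be attached by one edge at $u$ and one at $v$. Then $v$ would lie on all three axis-parallel lines through $u$, which is impossible.

For sufficiency, take $\varepsilon$ from Lemma~\ref{lem:fine} and $c$ from Lemma~\ref{lem:mesh}, large enough that the face-width is at least four. The dual $\Delta$ has no loops, since it is properly colored. If it has no parallel edges, then it is simplicial, and the two lemmas give an $xyz$ polyhedron. Two parallel edges bound a disk, so they correspond to a two-edge cut. This proves (b).

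For (a), use induction on the number of vertices. Choose two parallel edges bounding a minimal disk. Cut the disk out, and close both resulting surfaces by gluing the two edges together. Dually, we have split $\G$ into a map $\G'$ of the same genus and face-width and a spherical map $\G''$, each with one new edge. Two vertices that split $\G'$ into three parts would do the same to $\G$. So $\G'$ has a realization, by induction.

The dual of $\G''$ has no parallel edges, by minimality. It has more than two triangles, since otherwise $\G$ would have a double edge, whose ends split it into three parts. So $\G''$ is 3-connected. Realize it as an orthostack in a wedge, with its new edge on the axis of the wedge, as at the end of Appendix~I. Place a small copy at the middle of the new edge of $\G'$, within the right-angled wedge of the two faces there, matching the corresponding faces and ends. The symmetric difference of the two solids realizes $\G$.\qed

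\medskip\noindent\emph{Proof of Theorem~\ref{thm:lower}.}
We use congruence subgroups, as in~\cite{BS}. Tile the hyperbolic plane by reflecting a triangle with three angles $\pi/6$. The reflection group preserves a 3-coloring of the vertices, and its standard representation embeds it in $GL_3(\mathbb Z[\sqrt3])$. Reduce modulo a large prime $p$. The kernel preserves orientation and has index at most $p^{18}$.

The integer coefficients of the matrix entries grow at most exponentially with word length. So each nontrivial element of the kernel has word length $\Omega(\log p)$. Since the kernel is normal, each such element moves every point of the plane by $\Omega(\log p)$. The quotient is thus a 3-colored simplicial triangulation of genus at most $p^{18}$ and edge-width $\Omega(\log p)$. Its genus tends to infinity with $p$. Its dual is a 3-connected cubic map with, say, $n$ vertices, and with $n/4$ faces of twelve sides each.

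A simple orthogonal 12-gon has four reflex corners, so a realization would have $n$ reflex corners. A vertex carries at most one, since two faces with reflex corners there would both contain the extension of their common edge. The lexicographically first vertex carries none. So no realization exists.\qed

\section*{Appendix VI: Hardness of recognition}

The problems in Theorem~\ref{thm:hard} are in NP, since coordinates can be replaced by their ranks. We reduce from the following \emph{selection problem}. We are given disjoint triples, each of type $X$ or $Y$, and a set of \emph{conflicts}. A conflict joins an element of an $X$-triple to an element of a $Y$-triple, and any two triples have at most one conflict between them. We must select one element from each triple without selecting both ends of a conflict.

\begin{lemma}\label{lem:select}
The selection problem is NP-hard, even when the conflicts connect all the triples.
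\end{lemma}

\begin{proof}
Take $q$ triples of each type, and a random conflict between each two of different types. The expected number of solutions is $3^{2q}(8/9)^{q^2}$, which is less than one for large $q$. So some instance has no solution. Delete its conflicts one at a time until it has one. The ends of the last deleted conflict are then selected in every solution. This gives a fixed solvable instance in which some element $f$ of an $X$-triple is always selected.

Given a 3-SAT formula, add an $X$-triple for each clause. For each two contradictory literal occurrences $a,b$ in different clauses, add a $Y$-triple whose three elements conflict with $a$, $b$ and $f$ respectively. The solutions select one literal from each clause, with no two contradictory. Finally, discard the components that do not contain $f$, which are all solvable.
\end{proof}

To \emph{notch} an edge of a cubic map is to replace it by three parallel edges bounding two new quadrilaterals. The face at each end gains two sides. Dually, an edge is subdivided twice, so a 3-coloring extends. Notching preserves realizability: take the symmetric difference with a thin box along the edge, inside the right-angled wedge of its two faces.

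\subsection*{The construction}

Take a connected instance of the selection problem, and fix a large even constant $N$. Order each triple cyclically, and write $e'$ and $e''$ for the elements following $e$. Number the conflicts. We use two kinds of combinatorial prism.

For each conflict $ab$, with $a$ of type $X$, take a prism called a \emph{slab}. Its two end faces are its \emph{base} and \emph{roof}, and have color $Z$. Its side faces, in cyclic order, are
\[
b',\ a,\ b'',\quad N\text{ unlabeled sides},\quad a'',\ b,\ a',\quad N\text{ unlabeled sides}.
\]
They alternate between the colors $X$ and $Y$, in agreement with the types of the labels.

For each element $e$, take a prism called a \emph{plate}. Its end faces have the color of $e$, and one of them is its \emph{main face}. It has one side face, a \emph{foot}, of color $Z$, for each slab with a side labeled $e$. The feet occur in the order of the slabs, and each is followed by $N+1$ unlabeled sides.

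Join each labeled side to the corresponding foot as follows. Let $pq$ be the edge between the side and the roof, and $\bar p\bar q$ the edge between the foot and the main face, each directed by the cyclic order of its prism. Replace these edges by $p\bar p$ and $\bar qq$. This merges the side into the main face, and the foot into the roof. Then notch, in a fixed order, the edges $p\bar p$ and $\bar qq$ and the edge of the foot opposite to $\bar p\bar q$.

Call the resulting face-3-colored map $\G$. Its faces are bounded by cycles, and any two share at most one edge. For a roof and a main face, this is ensured by the notches. For two main faces, it holds because two triples have at most one conflict. So $\G$ has an $xyz$ drawing, obtained by numbering its faces, and any realization can be perturbed into an $xyz$ polyhedron. The next two lemmas therefore prove all parts of Theorem~\ref{thm:hard}.

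\begin{lemma}
If the graph of $\G$ is the graph of a simple orthogonal polyhedron, then the selection problem has a solution.
\end{lemma}

\begin{proof}
We first show that the polyhedron has the faces of $\G$. Color each edge by the color missing from its two faces in $\G$. At each vertex, the polyhedron defines a bijection from edge colors to axes. Call an edge \emph{tight} if these bijections agree at its two ends. Equivalently, the edges before and after it on a face of $\G$ are parallel.

No closed polygon has exactly one edge parallel to a given axis. It follows that all edges of a quadrilateral are tight. So are all edges of a hexagon that has two consecutive tight edges. This covers every face created by a notch, and every unlabeled side except those next to a foot. A side next to a foot is an octagon, with two tight edges from each of two notches. These force seven consecutive edges to alternate between two axes, and hence the eighth as well.

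The faces just considered form a connected subgraph. It contains all vertices except the ends of the base edges of the sides $a$ and $b$ in each slab $ab$. Each of these has two neighbors in the subgraph, which determine its bijection. So the bijection is the same at all vertices, and the faces are those of $\G$.

Perturb the face planes so that they are distinct. From each triple, select the element whose main face has the median coordinate. The base of the slab $ab$ has a side in the plane of $a$, from the plane of $b'$ to that of $b''$. It also has a side in the plane of $b$, from the plane of $a''$ to that of $a'$. If $a$ and $b$ were both selected, these two sides would cross.
\end{proof}

\begin{lemma}
If the selection problem has a solution, then $\G$ is realized by a simple orthogonal polyhedron.
\end{lemma}

\begin{proof}
Give the elements distinct integers $h(e)$, so that the selected element of each triple is its median. Let $s(e)=\pm1$ be the sign of $h(e'')-h(e')$. The main face of $e$ will have coordinate $h(e)$, and its outward normal will have sign $s(e)$.

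For a conflict $ab$, draw the segment on $x=h(a)$ from $y=h(b')$ to $y=h(b'')$, and the segment on $y=h(b)$ from $x=h(a'')$ to $x=h(a')$. They are disjoint, because $a$ and $b$ are not both medians. Put $\tau=s(a)s(b)$. The base will be traversed counterclockwise if $\tau=1$ and clockwise otherwise. The outward normals of the two segments then have signs $\tau s(b)=s(a)$ and $\tau s(a)=s(b)$, as required. At their ends, add short sides for $b',b'',a'',a'$, each turning in the direction that gives it the required normal.

Two disjoint directed arcs in the plane can be completed to a simple closed curve of either orientation. There are only finitely many relative positions here, so a bounded number of sides suffices. Each connecting arc has an even number of sides, and small steps bring this number to $N$. If the conflict has number $j$, extrude this polygon from a base at $z=j-\tau/4$ to a roof at $z=j$.

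Realize the plate of $e$ as a thin comb in its plane, thickened slightly away from its outward normal. The spine of the comb is vertical and far from all slabs. For each slab $j$ with a side labeled $e$, a horizontal tooth runs from the spine to that side, and turns to stand on the roof, flush with the side and at a non-integer position along it. The tooth runs at height $j+\tau/8$ if $e$ has type $X$, and at height $j+\tau/4$ if $e$ has type $Y$. Different plates are then disjoint, and plates touch slabs only at their feet.

It remains to check the order around a plate. Suppose that a side labeled $e$ is traversed in direction $d=\pm1$. Its normal has sign $s(e)$, so $d\tau=s(e)$ for type $X$, and $d\tau=-s(e)$ for type $Y$. The comb lies on the side $\tau$ of this foot. Since $d\tau$ is the same for all feet of the plate, their directions agree with a single orientation of the boundary of the comb. This orientation meets the feet in increasing or in decreasing order of height. Moving the spine to the opposite side of the slabs reverses that order, so we can make it increasing. The number of sides between consecutive feet is odd and bounded, and small steps bring it to $N+1$.

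The union of the slabs and plates realizes the map before notching. Notching it gives $\G$.
\end{proof}

\end{document}
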